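\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\sC}{\mathscr C}
\newcommand{\fQ}{\mathbf Q}
\newcommand{\fL}{\mathbf L}
\newcommand{\rd}{\mathrm d}
\newcommand{\rD}{\mathrm D}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Lap}{(-\Delta)^{\sigma/2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Singular elliptic stochastic PDEs\\ at arbitrary defocusing coupling}
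\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the elliptic equation with fractional Laplacian, additive white noise and defocusing cubic non-linearity without any smallness assumption, in dimensions $d\le6$ and in the whole sub-critical regime. On the torus, solutions of the regularized equation converge almost surely and the limiting equation has finitely many solutions. On the whole space it almost surely has infinitely many. No maximum principle is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Duch~\cite{duch} applied the flow equation method of~\cite{duchflow} to the non-local equation
\begin{equation}\label{eq:spde}
 \big(1+\Lap\big)\varPhi=\xi+\lambda\varPhi^3-\infty\,\varPhi\qquad\text{on }\bR^d.
\end{equation}
Here and below $d\in\{1,\dots,6\}$ and $\sigma\in(d/3,d/2]$. In these dimensions this is the entire range in which the equation is singular and sub-critical. The main theorem of~\cite{duch} provides a solution when $\xi$ is the $2\pi$-periodic white noise and $|\lambda|$ lies below a random threshold. In this paper we remove the threshold for the defocusing sign $\lambda<0$, for all these $d$ and $\sigma$. We also remove the periodicity assumption and study the number of solutions.

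We keep the regularization and the counterterms of~\cite{duch}. Let $G$ be the Green function of $\fQ:=1+\Lap$ and $G_\kappa$ its smooth truncation from Def.~\ref{dfn:G}. The regularized equation is
\begin{equation}\label{eq:mild}
 \varPhi=G_\kappa*F_\kappa[\varPhi],\qquad
 F_\kappa[\varphi]:=\xi+\lambda\varphi^3+\sum_{i=1}^{i_\sharp}\lambda^ic^{[i]}_\kappa\varphi,\qquad \kappa\in(0,1/2],
\end{equation}
where $i_\sharp=\lfloor\sigma/(3\sigma-d)\rfloor$. The deterministic constants $c^{[i]}_\kappa$ are those of~\cite[Theorem~16.1]{duch}, with arbitrary fixed values of the finite renormalization parameters. A notion of \emph{renormalized solution} of Eq.~\eqref{eq:spde} is introduced in Def.~\ref{dfn:solution}. Our main results are as follows.

\begin{thm}\label{thm:torus}
Let $\xi$ be the $2\pi$-periodic white noise. On an event of probability one the following holds for all $\lambda<0$ simultaneously.
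\begin{enumerate}
\item[(A)] For all sufficiently small $\kappa$, Eq.~\eqref{eq:mild} has a periodic solution $\varPhi_\kappa\in C^\infty(\bR^d)$ such that $\lim_{\kappa\searrow0}\varPhi_\kappa$ exists in the Besov space $\sC^\beta(\bR^d)$ for all $\beta<\sigma-d/2$.
\item[(B)] The set $\mathscr S_\lambda$ of periodic renormalized solutions is finite. It contains every limit, in the above spaces, of periodic solutions of Eq.~\eqref{eq:mild} along a sequence $\kappa_j\to0$.
\item[(C)] If $\lambda$ lies outside a random set $\Lambda$ with no accumulation point in $(-\infty,0)$, then $\#\mathscr S_\lambda$ is odd and every element of $\mathscr S_\lambda$ is a limit as in Part~(A).
\end{enumerate}
Moreover, $\bP(\lambda\in\Lambda)=0$ for every deterministic $\lambda<0$.
\end{thm}

\begin{thm}\label{thm:space}
Let $\xi$ be the white noise on $\bR^d$. Almost surely, Eq.~\eqref{eq:spde} has a renormalized solution for every $\lambda<0$.

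Let $\xi$ be either of the two noises, $\beta<\sigma-d/2$, $b>0$, and let $I\subset(-\infty,0)$ be compact. In the space $\sC^\beta$ with weight $(1+|x|)^{-b}$, all renormalized solutions with $\lambda\in I$ are bounded by one random variable with finite moments of all orders.
\end{thm}

\begin{thm}\label{thm:many}
Fix any $\lambda<0$. For the periodic white noise, $\bP(\#\mathscr S_\lambda\ge k)>0$ for every $k\in\bN$. For the white noise on $\bR^d$ there are almost surely infinitely many renormalized solutions.
\end{thm}

\begin{proof}
A blow-up argument and the Liouville Theorem~\ref{thm:liouville} give the a priori bounds of Theorem~\ref{thm:apriori}. These allow us to compute a Leray--Schauder degree and to prove Theorem~\ref{thm:space} in Sec.~\ref{sec:construction}. In Sec.~\ref{sec:prob} we show that periodic solutions are almost surely isolated and deduce Theorem~\ref{thm:torus}. Theorem~\ref{thm:many} is proved in Sec.~\ref{sec:many}.
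\end{proof}

\begin{rem}
For $\sigma=2$ and $d\in\{4,5\}$, existence without smallness is due to Gubinelli and Hofmanov\'a~\cite{gh}, who use paracontrolled calculus, the maximum principle and compactness. See also~\cite{adg2} for $d=4$. Uniqueness on $\bR^d$ is posed as an open problem in~\cite{gh}. Theorem~\ref{thm:many} answers it negatively for the notion of solution used here. We do not compare this notion with the paracontrolled one. The results known to us for elliptic cubic equations in the whole sub-critical regime~\cite{duch,duchnotes} require a small random coupling.
\end{rem}

\begin{rem}
For parabolic equations, a priori bounds in the whole sub-critical regime were proved in~\cite{cmw,dgr,ew,cg}. These works treat operators of order at most two. In our range $\sigma$ can be as large as $3$, and $\sigma>2$ whenever $d=6$, so there is no maximum principle. The basic energy estimate is super-critical for $\sigma<d/2$. We use instead an energy estimate for $\nabla\varPhi$ in the blow-up limit. It is sub-critical for $\sigma>d/2-1$, and this follows from $\sigma>d/3$ exactly when $d\le6$.
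\end{rem}

\begin{rem}
The stochastic estimates for the effective force are quoted from~\cite{duch}. The truncated flow with a remainder comes from~\cite{dgr,duchnotes}. The blow-up method goes back to~\cite{gs}, and the reduction of large-field bounds to the noiseless equation by scaling is the theme of~\cite{cg}. Generic finiteness via Sard's theorem is a classical idea~\cite{smale,ft}, and degree theory was applied to non-singular elliptic SPDEs in~\cite{adg1}. That oscillating shifts of the noise change renormalization constants is known from support theorems~\cite{cf,tw,hs}.
\end{rem}

\begin{rem}
We obtain nothing new for the focusing sign $\lambda>0$. The threshold for $\kappa$ in Theorem~\ref{thm:torus}~(A) depends on $\xi$ and $\lambda$. It appears because $G_\kappa$ is not positive definite, so that we can use coercivity only at $\kappa=0$.
\end{rem}

\section{Kernels and seminorms}

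We write $\jp{x}:=1+|x|$ and $[\mu]:=\mu^{1/\sigma}$, and we set
\[
 \alpha:=\frac d{2\sigma}-1\in[0,\tfrac12),\qquad
 \theta:=\frac{1-2\alpha}5,\qquad
 \gamma:=\alpha+2\theta=\frac{1-\theta}2\in[\tfrac25,\tfrac12),\qquad
 N:=\lceil3/\theta\rceil .
\]
Note that $3\gamma=1+\gamma-\theta=1+\alpha+\theta$ and $N\ge i_\sharp$. The symbol $B_\mu(x)$ stands for a ball $B(x,C[\mu])$, where $C$ depends only on $d,\sigma$ and may increase from one occurrence to the next. Finitely many values of $C$ occur. We fix $\bar\mu\in(0,1/2]$ such that $C[\bar\mu]\le1/2$ for all of them. Unless stated otherwise, the scales $\mu,\eta,\nu$ belong to $(0,\bar\mu]$.

\begin{dfn}\label{dfn:G}
Let $\chi\in C^\infty(\bR)$ vanish on $[-1,1]$ and equal $1$ outside $[-2,2]$. Put $\chi_\mu(x):=\chi(|x|^\sigma(1-\mu)/\mu)$ and $\chi_0:=1$. For $\kappa,\mu\in[0,1/2]$ let $G_\kappa:=\chi_\kappa G$, $G_{\kappa,\mu}:=\chi_\kappa\chi_\mu G$ and $\dot G_{\kappa,\mu}:=\partial_\mu G_{\kappa,\mu}$. A first index $\kappa=0$ is often omitted.
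\end{dfn}

\begin{rem}\label{rem:G}
We have $G_{\kappa,\mu}=G_\kappa$ for $\mu\le\kappa/2$ and $G_{\kappa,\mu}=G_\mu$ for $\kappa\le\mu/2$. Recall that $|\partial^aG(x)|\lesssim|x|^{\sigma-d-|a|}\jp{x}^{-2\sigma}$, see the proof of~\cite[Lemma~6.5]{duch}. Hence $\dot G_{\kappa,\mu}$ and $G_\kappa-G_{\kappa,\mu}$ are supported in $\{|x|\le[4\mu]\}$, with $|\partial^a\dot G_{\kappa,\mu}|\lesssim[\mu]^{-d-|a|}$ and $\|G_\kappa-G_{\kappa,\mu}\|_{L^1}\lesssim\mu$. Both $G$ and the kernel of $\fQ$ are $O(|x|^{-d-\sigma})$ at infinity. So $\fQ$ and $G*$ are mutually inverse on the smooth functions all of whose derivatives are $O(\jp{x}^{\sigma/2})$.
\end{rem}

\begin{dfn}
Let $r\ge6$ be the integer fixed after Theorem~\ref{thm:duch}. For a function $\varphi$ and a distribution $f$ put
\begin{align*}
 \|\varphi\|_{\mu,x}&:=\max_{|a|\le r}\,[\mu]^{|a|}|\partial^a\varphi(x)|,\\
 |f|_{\mu,x}&:=\sup\big\{|\jp{f,\psi}|:\psi\in C_c^\infty(B(x,[\mu])),\ \textstyle\sup_y\|\psi\|_{\mu,y}\le[\mu]^{-d}\big\}.
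\end{align*}
A set in place of $x$ means the supremum over that set, and we omit the set if it is $\bR^d$. We fix $\rho\in C_c^\infty(B(0,1))$ with $\int\rho=1$ and let $\rho_\mu:=[\mu]^{-d}\rho(\cdot/[\mu])$.
\end{dfn}

\begin{rem}
Clearly $|\varphi f|_{\mu,x}\lesssim\|\varphi\|_{\mu,B_\mu(x)}|f|_{\mu,x}$. For $-r<\beta<0$, the expression $\sup_{\mu,x}[\mu]^{-\beta}\jp{x}^{-b}|f|_{\mu,x}$ is one of the standard equivalent norms on $\sC^\beta$ with weight $\jp{x}^{-b}$.
\end{rem}

\begin{lem}\label{lem:linear}
The following bounds are uniform in $\kappa\in[0,1/2]$, $x\in\bR^d$ and $\eta\le\mu$.
\begin{enumerate}
\item[(A)] $|\jp{f,\psi}|\lesssim\int\|\psi\|_{\mu,B_\mu(y)}|f|_{\mu,y}\,\rd y$ and $|f|_{\mu,x}\lesssim|f|_{\eta,B_\mu(x)}$.
\item[(B)] $\|\dot G_{\kappa,\mu}*f\|_{\mu,x}\lesssim|f|_{\mu,B_\mu(x)}$ and $|(G_\kappa-G_{\kappa,\mu})*f|_{\mu,x}\lesssim\mu\,|f|_{\mu,B_\mu(x)}$.
\item[(C)] $|\partial^aG_{\kappa,\mu}*f(x)|\lesssim\int([\mu]+|y|)^{\sigma-d-|a|}\jp{y}^{-2\sigma}|f|_{\mu,x-y}\,\rd y$ for every multi-index $a$.
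\item[(D)] Let $p>0$ and $b\in[0,\sigma)$. If $|f|_{\nu,y}\le\nu^{-1-p}\jp{y}^b$ for all $\nu,y$, then
$\|G_{\kappa,\mu}*f\|_{\mu,x}+|G_\kappa*f|_{\mu,x}\lesssim\mu^{-p}\jp{x}^b$.
\end{enumerate}
\end{lem}
\begin{proof}
The first bound follows from $\psi=\int\psi\,\rho_\mu(\cdot-y)\,\rd y$. Applied at scale $\eta$, it gives the second. Together with Remark~\ref{rem:G} it gives (B) and (C). For (D) write $G_{\kappa,\mu}=G_{\kappa,\bar\mu}-\int_\mu^{\bar\mu}\dot G_{\kappa,\nu}\,\rd\nu$ and use (B) and (C).
\end{proof}

\section{Effective force}

The effective force is the unique formal power series in $\lambda$ satisfying
\begin{equation}\label{eq:formal}
 F_{\kappa,\mu}[\varphi]=F_\kappa\big[\varphi+(G_\kappa-G_{\kappa,\mu})*F_{\kappa,\mu}[\varphi]\big].
\end{equation}
Differentiation shows that it solves the flow equation by which it is defined in~\cite{duch},
\begin{equation}\label{eq:flow}
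 \partial_\mu F_{\kappa,\mu}[\varphi]+\rD F_{\kappa,\mu}[\varphi]\big(\dot G_{\kappa,\mu}*F_{\kappa,\mu}[\varphi]\big)=0,\qquad F_{\kappa,0}=F_\kappa .
\end{equation}
Write $F_{\kappa,\mu}[\varphi]=\sum_i\sum_{m\le2i+1}\lambda^iF^{i,m}_{\kappa,\mu}[\varphi,\dots,\varphi]$ with symmetric $m$-linear maps $F^{i,m}_{\kappa,\mu}$, which we identify with their kernels. The term of order $\lambda^0$ is $\xi$. The coefficient of $\lambda^1$ is
\begin{equation}\label{eq:first}
 (\varphi+Y_{\kappa,\mu})^3+c^{[1]}_\kappa(\varphi+Y_{\kappa,\mu}),\qquad Y_{\kappa,\mu}:=(G_\kappa-G_{\kappa,\mu})*\xi .
\end{equation}
By induction, the value of $F^{i,m}_{\kappa,\mu}[\varphi_1,\dots,\varphi_m]$ at a point depends only on $\xi$ and the $\varphi_j$ within distance $i[4\mu]$ of that point. We use the following result. The numbering refers to the arXiv version.

\begin{thm}[{\cite[Theorem~6.7, Remark~6.8, Theorem~16.1]{duch}}]\label{thm:duch}
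Let $\xi$ be the $2\pi$-periodic white noise and $K_\mu$ the kernel of $(1-[\mu]^2\Delta)^{-1}$. For every sufficiently small $\varepsilon_0>0$ there are $\mathtt g\in\bN$ and a random variable $\tilde R\ge1$ with all moments finite such that
\[
 \sup_x\int_{\bR^{dm}}\big|(K_\mu^{*\mathtt g})^{\otimes(1+m)}*\partial_\kappa^jF^{i,m}_{\kappa,\mu}\big|(x;y)\,\rd y
 \le\tilde R^{1+6i}\,[\kappa]^{(\varepsilon_0-\sigma)j}\,\mu^{i-1-(2i+1-m)\alpha}\,[\mu]^{-3\varepsilon_0(1+9i)}
\]
for all $i,m$, $j\in\{0,1\}$ and $\kappa,\mu\in(0,1/2]$. Moreover, $c^{[1]}_\kappa+3\bE Y_{\kappa,1/2}^2$ does not depend on $\kappa$.
\end{thm}

We fix $\varepsilon_0$ with $3\varepsilon_0(1+9N)\le\sigma\theta/4$ and put $r:=\max(2\mathtt g,6)$.

\begin{dfn}
For a distribution $\xi$ let $R(x)\in[1,\infty]$ be the smallest number such that
\begin{equation}\label{eq:R}
 |F^{i,m}_{\kappa,\mu}[\varphi_1,\dots,\varphi_m]|_{\mu,y}\le R(x)\,\mu^{i-1-(2i+1-m)\alpha-\theta/4}\prod_{j=1}^m\|\varphi_j\|_{\mu,B(y,2[\mu]+N[4\mu])}
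\end{equation}
for all $i\le N$, all $m,\mu,\varphi_j$, all $\kappa\in(0,1/2]$ and $y\in B(x,1)$, and such that the same bounds hold for $[\kappa]^{\sigma-\varepsilon_0}\partial_\kappa F^{i,m}_{\kappa,\mu}$. We call $\xi$ \emph{admissible} if $\sup_x\jp{x}^{-b}R(x)<\infty$ for all $b>0$.
\end{dfn}

\begin{lem}\label{lem:noise}
Let $\xi_\infty$ be the white noise on $\bR^d$. For $L\in\bN_+$ let $\xi_L$ be the periodic extension of its restriction to $[-\pi L,\pi L)^d$. Denote by $R_L$ the function $R$ associated with $\xi_L$. Then $\sup_{L\le\infty}\sup_x\jp{x}^{-b}R_L(x)$ has finite moments of all orders for every $b>0$.
\end{lem}
\begin{proof}
By locality we may cut off the $\varphi_j$ in~\eqref{eq:R} smoothly at scale $[\mu]$. Writing each test function as $K_\mu^{*\mathtt g}*(1-[\mu]^2\Delta)^{\mathtt g}$ of itself, we see from Theorem~\ref{thm:duch} that $R_1(0)$ has all moments. The variable $R_L(x)$ depends only on the noise in $B(x,2)$. Hence it has the law of $R_1(0)$ and equals $R_\infty(x)$ for $L\ge\jp{x}$. This gives $\bE\sup_LR_L(x)^n\lesssim\jp{x}$. It suffices to consider $x\in\frac13\mathbb Z^d$, and we sum over this lattice with $bn>d+1$.
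\end{proof}

Let $\xi$ be admissible and $i\le N$. The bound for $\partial_\kappa F^{i,m}_{\kappa,\mu}$ is integrable at $\kappa=0$. So $F^{i,m}_{0,\mu}:=\lim_{\kappa\searrow0}F^{i,m}_{\kappa,\mu}$ exists in the norms of~\eqref{eq:R}, locally uniformly in $\mu$ and $y$. The limit satisfies~\eqref{eq:R} and, order by order, Eq.~\eqref{eq:flow}. It is convenient to put $\lambda=-t^2$ and to multiply the unknown by $t$.

\begin{dfn}
For $t\in\bR$ and $\kappa\in[0,1/2]$ let
\begin{align*}
 S_{\kappa,\mu}[\varphi]&:=\sum_{i=0}^N\sum_{m=0}^{2i+1}(-1)^it^{2i+1-m}F^{i,m}_{\kappa,\mu}[\varphi,\dots,\varphi],\\
 H_{\kappa,\mu}[\varphi]&:=\partial_\mu S_{\kappa,\mu}[\varphi]+\rD S_{\kappa,\mu}[\varphi]\big(\dot G_{\kappa,\mu}*S_{\kappa,\mu}[\varphi]\big).
\end{align*}
\end{dfn}

\begin{rem}
For $\mu\le\kappa/2$ we have $S_{\kappa,\mu}[t\varphi]=tF_\kappa[\varphi]$ with $\lambda=-t^2$. Let $h$ be smooth, and indicate the noise by a superscript. By uniqueness in Eq.~\eqref{eq:formal}, $F^{\xi+h}_{\kappa,\mu}[\varphi]=h+F^\xi_{\kappa,\mu}[\varphi+(G_\kappa-G_{\kappa,\mu})*h]$ at every order in $\lambda$. Letting $\kappa\searrow0$ we obtain
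\begin{equation}\label{eq:shift}
 S^{\xi+h}_\mu[\varphi]=th+S^\xi_\mu[\varphi+t(G-G_\mu)*h].
\end{equation}
\end{rem}

\begin{lem}\label{lem:S}
Let $|t|\le T$, $R(x)\le\mu^{-\theta/4}$ and $\|\varphi\|_{\mu,B_\mu(x)}\le A\mu^{-\gamma}$. Uniformly in $\kappa\in[0,1/2]$, with constants depending on $A$ and $T$,
\begin{gather*}
 |S_{\kappa,\mu}[\varphi]+\varphi^3|_{\mu,x}\lesssim\mu^{-3\gamma+\theta/2},\qquad
 |H_{\kappa,\mu}[\varphi]|_{\mu,x}\lesssim\mu^\theta,\\
 |\rD S_{\kappa,\mu}[\varphi]\psi|_{\mu,x}\lesssim\mu^{\theta-1}\|\psi\|_{\mu,B_\mu(x)} .
\end{gather*}
\end{lem}
\begin{proof}
The term $(i,m)=(1,3)$ equals $-\varphi^3$. Put $n=2i+1-m$. On arguments of size $\mu^{-\gamma}$, the bound~\eqref{eq:R} gives $\mu^{-1-\gamma+(i+2n)\theta-\theta/2}$, and $i+2n\ge2$ for all other non-zero terms. This proves the bounds for $S$ and $\rD S$. By Eq.~\eqref{eq:flow}, $H$ contains only the terms $\rD F^{i,m}(\dot G*F^{j,k})$ with $i,j\le N<i+j$. By Lemma~\ref{lem:linear}~(B) they are $O(\mu^{-2-\gamma+N\theta})$, and $N\theta\ge3$.
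\end{proof}

\section{Renormalized solutions}

\begin{dfn}\label{dfn:solution}
Let $\xi$ be admissible, $t\in\bR$ and $z\in C_b^\infty(\bR^d)$. A distribution $f$ is a \emph{solution with data $(\xi,t,z)$} if
\begin{equation}\label{eq:class}
 \sup_{\mu,x}\mu^{3\gamma}\jp{x}^{-b}|f|_{\mu,x}<\infty,\qquad
 \sup_\mu\mu^{-1}|\zeta_\mu|_{\mu,B}<\infty
\end{equation}
for all $b>0$ and all bounded sets $B$, where
\[
 \varphi_\mu:=G_\mu*f+z,\qquad\zeta_\mu:=f-S_\mu[\varphi_\mu].
\]
If $t>0$ and $z=0$, we call $\varPhi=t^{-1}G*f$ a \emph{renormalized solution} of Eq.~\eqref{eq:spde} with $\lambda=-t^2$.
\end{dfn}

\begin{rem}\label{rem:shift}
Thus $t\fQ\varPhi=f=\lim_{\mu\searrow0}S_\mu[\varphi_\mu]$, and this limit gives a meaning to the RHS of Eq.~\eqref{eq:spde}. The function $z$ encodes shifts of the noise. Let $h\in C_b^\infty$ and let $\xi+h$ be admissible. By Eq.~\eqref{eq:shift}, $f$ is a solution with data $(\xi,t,tG*h)$ if and only if $f+th$ is a solution with data $(\xi+h,t,0)$.
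\end{rem}

Suppose that $\partial_\mu\varphi_\mu=\dot G_{\kappa,\mu}*f$ and that $\zeta_\mu=f-S_{\kappa,\mu}[\varphi_\mu]$ satisfies the second bound in~\eqref{eq:class}. Then $\zeta_\mu\to0$ as $\mu\searrow0$ by Lemma~\ref{lem:linear}~(A), and differentiation in $\mu$ yields
\begin{equation}\label{eq:zeta}
 \zeta_\eta=-\int_0^\eta\Big(H_{\kappa,\nu}[\varphi_\nu]+\rD S_{\kappa,\nu}[\varphi_\nu](\dot G_{\kappa,\nu}*\zeta_\nu)\Big)\rd\nu .
\end{equation}
If Lemma~\ref{lem:S} applies to $\varphi_\nu$ on $B_\eta(y)$ for all $\nu\le\eta$, then by Lemma~\ref{lem:linear}
\begin{equation}\label{eq:gronwall}
 |\zeta_\eta|_{\eta,y}\lesssim\eta^{1+\theta}\Big(1+\sup_{\nu\le\eta}\nu^{-1}|\zeta_\nu|_{\nu,B_\eta(y)}\Big).
\end{equation}

\begin{lem}\label{lem:regularity}
Let $\kappa\in[0,1/2]$, $|t|\le T$ and $A(x)=A\jp{x}^b\ge R(x)$ with $b\in[0,\sigma)$. Assume that $|f|_{\mu,x}\le A(x)\mu^{-3\gamma}$ for all $\mu,x$, and that $|f-S_{\kappa,\mu}[G_{\kappa,\mu}*f]|_{\mu,x}\le\mu$ for $\mu\le1/A(x)$. Then, uniformly in $\kappa$ and $A$,
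\[
 |f-t\xi|_{\mu,x}\lesssim A(x)^{2N+2}\mu^{-1-\alpha}.
\]
\end{lem}
\begin{proof}
For $\mu>1/A(x)$ use $|f|_{\mu,x}+|\xi|_{\mu,x}\lesssim A(x)\mu^{-1-\alpha-\theta}$. For smaller $\mu$ note that $\|G_{\kappa,\mu}*f\|_{\mu,x}\lesssim A(x)\mu^{-\alpha-\theta}$ by Lemma~\ref{lem:linear}~(D). By~\eqref{eq:R}, the terms of $S_{\kappa,\mu}$ with $i\ge1$ are then $O(A(x)^{2i+2}\mu^{-1-\alpha+(3i-5/4)\theta})$.
\end{proof}

\section{Liouville theorem}

\begin{lem}\label{lem:garding}
Let $W(x)=(1+|x|^2)^{-(d+\sigma)/2}$ and $\omega=W^{1/2}$. There are $c,C>0$ such that
\[
 \int W\,u\,\Lap u\ge c\,\|\omega u\|_{H^{\sigma/2}}^2-C\,\|\omega u\|_{L^2}^2\qquad\text{for all real }u\in C_b^\infty(\bR^d).
\]
\end{lem}
\begin{proof}
Using a smooth cutoff, split the kernel of $\Lap$ as $k_0+k_1$, with $k_0$ compactly supported and $|k_1|\lesssim W$. Since $|k_1*u|^2\lesssim W*u^2$ and $W*W\lesssim W$, the contribution of $k_1$ is $O(\|\omega u\|^2_{L^2})$.

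The Fourier transform of $k_0$ is a smooth symbol of order $\sigma$ equal to $|p|^\sigma+O(1)$. On $\{|x-y|\le C\}$ the function $\omega(x)/\omega(y)$ has bounded derivatives of all orders, and it equals $1$ on the diagonal. Hence $h\mapsto\omega\,k_0*(h/\omega)-k_0*h$ is a pseudo-differential operator of order $\sigma-1$. With $h=\omega u$, the contribution of $k_0$ is therefore at least $\|(-\Delta)^{\sigma/4}h\|^2_{L^2}-C\|h\|^2_{L^2}-C\|h\|^2_{H^{(\sigma-1)/2}}$. Interpolation finishes the proof.
\end{proof}

\begin{thm}\label{thm:liouville}
If $v\in L^\infty(\bR^d)$ is real and $\Lap v+v^3=0$ in the sense of distributions, then $v=0$.
\end{thm}
\begin{proof}
We have $v=G*(v-v^3)$, so $v\in C_b^\infty$ by Schauder estimates. For $K>0$ the function $v_K:=K^{\sigma/2}v(K\,\cdot)$ solves the same equation. All constants below are independent of $K$. Lemma~\ref{lem:garding} gives $\int Wv_K^4\lesssim\int Wv_K^2$. Since $W$ is integrable, $\|\omega v_K\|_{L^2}\lesssim1$.

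The derivative $u=\partial_jv_K$ satisfies $\Lap u+3v_K^2u=0$. Lemma~\ref{lem:garding} now gives $\|\omega u\|_{H^{\sigma/2}}\lesssim\|\omega u\|_{L^2}$. Interpolating $L^2$ between $H^{-1}$ and $H^{\sigma/2}$ we obtain
\[
 \|\omega u\|_{H^{\sigma/2}}\lesssim\|\omega\,\partial_jv_K\|_{H^{-1}}\lesssim\|\omega v_K\|_{L^2}\lesssim1 .
\]
By the Sobolev embedding with $p=2d/(d-\sigma)$,
\[
 K^{\sigma+1-d/2}\,\|\nabla v\|_{L^p(B(0,K))}=\|\nabla v_K\|_{L^p(B(0,1))}\lesssim1 .
\]
The exponent is positive because $\sigma>d/3\ge d/2-1$. Letting $K\to\infty$ shows that $v$ is constant, and then $v^3=0$.
\end{proof}

\section{A priori bounds}

For a solution $f$ we put
\[
 D(\mu,x):=\max\big(\mu^\gamma\|\varphi_\mu\|_{\mu,x},\ \mu^{1+\gamma}|f|_{\mu,x}\big).
\]

\begin{lem}\label{lem:remainder}
Let $f$ be a solution with $|t|\le T$. Suppose that $R(y)\le\mu^{-\theta/4}$ and $D(\eta,y)\le A$ for $y\in B(x,5)$ and $\eta\le\mu$. If $\mu$ is small enough in terms of $A$ and $T$, then $|\zeta_\eta|_{\eta,B(x,3)}\le\eta$ for $\eta\le\mu$.
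\end{lem}
\begin{proof}
Let $\omega(y)=4-|y-x|$, and let $Z$ be the supremum of $\omega(y)^{3\sigma}\eta^{-1}|\zeta_\eta|_{\eta,y}$ over $y\in B(x,4)$ and $\eta\le\mu$. It is finite by~\eqref{eq:class}. If $\omega\ge\omega(y)/2$ on the ball $B_\eta(y)$ in~\eqref{eq:gronwall}, that bound shows that the expression under the supremum is $O(\mu^\theta(1+Z))$. Otherwise $\omega(y)\lesssim[\eta]$. Since $|\zeta_\eta|_{\eta,y}\lesssim\eta^{-1-\gamma}$ by Lemma~\ref{lem:S}, the expression is then $O(\eta^{1-\gamma})$. Hence $Z\lesssim\mu^\theta(1+Z)$, and $Z\le1$ for small $\mu$.
\end{proof}

The next lemma is linear. It will be used again in Sec.~\ref{sec:many}.

\begin{lem}\label{lem:zoom}
Let $M_n\to\infty$, $\mu_nM_n^2\to0$, $\ell_n:=M_n^{-2/\sigma}$ and $x_n\in\bR^d$. Let $g_n$ be distributions such that, uniformly in $n$ and $y$,
\begin{equation}\label{eq:zoom}
 |G*g_n|_{\mu_n,y}\lesssim M_n\jp{y-x_n}^{\sigma/2},\qquad
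 |g_n|_{\mu_n,y}\lesssim M_n^3\jp{(y-x_n)/\ell_n}^{\sigma/2}.
\end{equation}
Put $w_n:=G_{\mu_n}*g_n$. There is a bounded continuous function $v$ such that, along a subsequence,
\[
 \frac{w_n(x_n+\ell_n\,\cdot)}{M_n}\to v,\qquad
 \frac{g_n(x_n+\ell_n\,\cdot)}{M_n^3}\to\Lap v,\qquad
 \frac{\|w_n\|_{\mu_n,x_n}}{M_n}\to|v(0)| .
\]
The first limit is locally uniform and the second is in the sense of distributions.
\end{lem}
\begin{proof}
Let $u_n:=M_n^{-1}(\rho_{\mu_n}*G*g_n)(x_n+\ell_n\,\cdot)$. Then $|u_n(x)|\lesssim\jp{\ell_nx}^{\sigma/2}$ and
\[
 \Lap u_n+M_n^{-2}u_n=M_n^{-3}(\rho_{\mu_n}*g_n)(x_n+\ell_n\,\cdot),
\]
so $|\fQ u_n(x)|\lesssim\jp{x}^{\sigma/2}$. Since $u_n=G*\fQ u_n$ and $\jp{\cdot}^{\sigma/2}G\in L^1$, the $u_n$ are equicontinuous on bounded sets. A subsequence converges locally uniformly to a bounded $v$. By dominated convergence $\Lap u_n\to\Lap v$ as distributions. Because $[\mu_n]/\ell_n\to0$, Lemma~\ref{lem:linear}~(A) allows us to drop the mollifier on the RHS. This proves the second limit.

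Let $y_n\to y$ and $p_n:=M_n^{-1}w_n(x_n+\ell_ny_n+[\mu_n]\,\cdot)$. By Lemma~\ref{lem:linear}~(C) and $r+1>3\sigma/2$, we have $\nabla^{r+1}p_n=O(\mu_nM_n^2)$ on bounded sets. So $p_n-q_n\to0$ in $C^r_{\rm loc}$, where $q_n$ is the Taylor polynomial of $p_n$ of degree $r$ at $0$. By Lemma~\ref{lem:linear}~(B),
\[
 \rho*p_n(x)=u_n(y_n+[\mu_n]x/\ell_n)+O(\mu_nM_n^2)\to v(y)
\]
locally uniformly in $x$. Convolution with $\rho$ is an automorphism of the polynomials of degree at most $r$ and fixes the constants. Hence $q_n\to v(y)$, and $p_n\to v(y)$ in $C^r_{\rm loc}$. This proves the other two limits.
\end{proof}

\begin{thm}\label{thm:apriori}
For $T>0$ and $q\in(0,\sigma/3]$ there is $\delta>0$ with the following property. Let $|t|\le T$ and $\mu_0\in(0,\bar\mu]$, and assume that
\begin{equation}\label{eq:data}
 R(x)\le(\mu_0\jp{x}^{-q})^{-\theta/4}\quad\text{for all }x,\qquad\|z\|_{\mu_0}\le\mu_0^{-\gamma+\theta}.
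\end{equation}
Then every solution with data $(\xi,t,z)$ satisfies
\begin{equation}\label{eq:apriori}
 \|\varphi_\mu\|_{\mu,x}\le\mu^{-\gamma},\qquad|\zeta_\mu|_{\mu,x}\le\mu\qquad\text{for }\mu\le\delta\mu_0\jp{x}^{-q}.
\end{equation}
Moreover, with a constant depending only on $T$ and $q$,
\begin{equation}\label{eq:apriorif}
 |f|_{\mu,x}\lesssim\big(\mu\wedge\mu_0\jp{x}^{-q}\big)^{-3\gamma}\qquad\text{for all }\mu,x.
\end{equation}
\end{thm}
\begin{proof}
Note that $\|z\|_\mu\le\mu^{-\gamma+\theta}$ for all $\mu\le\mu_0$. Define
\[
 \mu_*:=\inf\{\mu\jp{x}^q:D(\mu,x)>1\}.
\]
By~\eqref{eq:class} with $b=q\theta$ and Lemma~\ref{lem:linear}~(D) we have $D(\mu,x)\le C(f,z)(\mu\jp{x}^q)^\theta$, so $\mu_*>0$. It suffices to bound $\mu_*/\mu_0$ from below in terms of $T$ and $q$. Indeed, \eqref{eq:apriori} then follows from Lemma~\ref{lem:remainder}, and \eqref{eq:apriorif} from Lemmas~\ref{lem:S} and~\ref{lem:linear}~(A).

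Suppose that $\mu_*/\mu_0\to0$ along a sequence of data and solutions, whose index we omit. Choose $(\mu,x)$ with $D(\mu,x)>1$ and $\mu\jp{x}^q<2\mu_*$. Then $\mu\to0$, and eventually $R\le\mu^{-\theta/4}$ on $B(x,5)$.

For $\eta\le\mu$ and $y\in\bR^d$ put $\eta':=\eta\jp{y-x}^{-q}/4$. Every $y'\in B(y,1)$ satisfies $\jp{y'}\le2\jp{x}\jp{y-x}$, hence $\eta'\jp{y'}^q<\mu_*$ and $D(\eta',y')\le1$. Apply Lemma~\ref{lem:linear}~(A), (B) to $f$ and to $G*f=\varphi_{\eta'}-z+(G-G_{\eta'})*f$. Since $q(1+\gamma)\le\sigma/2$, we obtain
\begin{equation}\label{eq:far}
 |f|_{\eta,y}\lesssim\eta^{-1-\gamma}\jp{y-x}^{\sigma/2},\qquad|G*f|_{\eta,y}\lesssim\eta^{-\gamma}\jp{y-x}^{\sigma/2}.
\end{equation}
For $y\in B(x,5)$ we have $\eta'\ge\eta/24$. The identity $\varphi_\eta=\varphi_{\eta'}+\int_{\eta'}^\eta\dot G_\nu*f\,\rd\nu$ then shows that $D(\eta,y)\lesssim1$ there. Lemmas~\ref{lem:remainder} and~\ref{lem:S} give
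\begin{equation}\label{eq:near}
 |f+\varphi_\mu^3|_{\mu,B(x,3)}\lesssim\mu^{-3\gamma+\theta/2},\qquad|f|_{\mu,B(x,3)}\lesssim\mu^{-3\gamma}.
\end{equation}

We apply Lemma~\ref{lem:zoom} at the points $x$ with $g=f$ and $M=\mu^{-\gamma}$, so that $\mu M^2=\mu^\theta\to0$. The first bound in~\eqref{eq:zoom} is contained in~\eqref{eq:far}. The second follows from~\eqref{eq:near} on $B(x,3)$. Elsewhere it follows from~\eqref{eq:far}, because $M^3\ell^{-\sigma/2}=\mu^{-4\gamma}\ge\mu^{-1-\gamma}$. By~\eqref{eq:near} and $\|z\|_\mu=o(M)$, the limit satisfies $\Lap v=-v^3$. Theorem~\ref{thm:liouville} gives $v=0$, and hence $\mu^\gamma\|\varphi_\mu\|_{\mu,x}\to0$ along a subsequence. Also $\mu^{1+\gamma}|f|_{\mu,x}\lesssim\mu^\theta$ by~\eqref{eq:near}. This contradicts $D(\mu,x)>1$.
\end{proof}

\section{Deterministic construction of solutions}\label{sec:construction}

In Lemma~\ref{lem:reduction} and Theorem~\ref{thm:degree} all objects have a fixed period $2\pi L$, and $\xi$ satisfies $R(x)\le R$ for a constant $R$. Let $\cX$ be the space of periodic $C^r$ functions with norm $\|\cdot\|_\mu$, and let $U_c\subset\cX$ be the open ball of radius $c\mu^{-\gamma}$ centred at $0$. We first eliminate the scales below $\mu$.

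\begin{lem}\label{lem:reduction}
Let $T>0$ and $\mu\le\delta R^{-4/\theta}$, with $\delta=\delta(T)$ small. For $\kappa\in[0,1/2]$, $|t|<T$ and $\varphi\in U_3$ there is a unique periodic distribution $f=\cF_\kappa(t,\varphi)$ such that
\[
 \varphi_\eta:=\varphi+(G_{\kappa,\eta}-G_{\kappa,\mu})*f,\qquad\zeta_\eta:=f-S_{\kappa,\eta}[\varphi_\eta]
\]
satisfy $\|\varphi_\eta\|_\eta\le4\eta^{-\gamma}$ and $|\zeta_\eta|_\eta\le\eta$ for $\eta\le\mu$. In fact $\|\varphi_\eta\|_\eta\le\frac72\eta^{-\gamma}$ and $|f|_\eta\lesssim\eta^{-3\gamma}$. With respect to the norm $|\cdot|_\mu$, the map $\cF_\kappa$ is real analytic, and $\cF_\kappa\to\cF_0$ uniformly as $\kappa\searrow0$.
\end{lem}
\begin{proof}
Consider the Banach space of continuous families $u=(\varphi_\eta,\zeta_\eta)_{\eta\in(0,\mu]}$ with norm $\sup_\eta\max(\eta^\gamma\|\varphi_\eta\|_\eta,\eta^{-1}|\zeta_\eta|_\eta)$. Write the system formed by Eq.~\eqref{eq:zeta} and
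\[
 \varphi_\eta=\varphi-\int_\eta^\mu\dot G_{\kappa,\nu}*\big(S_{\kappa,\nu}[\varphi_\nu]+\zeta_\nu\big)\rd\nu
\]
as $u=(\varphi,0)+\mathcal N_\kappa(t,u)$. Every $f$ as in the statement gives a solution of this system. Conversely, for a solution of the system, $S_{\kappa,\eta}[\varphi_\eta]+\zeta_\eta$ has zero derivative in $\eta$ by the definition of $H$, and we take it as $f$.

The map $\mathcal N_\kappa$ is a polynomial of fixed degree. By Lemmas~\ref{lem:linear} and~\ref{lem:S} and the equality $1-3\gamma=\theta-\gamma$, it is $O(\mu^\theta)$ on the ball of radius $5$. Hence so is its Lipschitz constant on the ball of radius $4$. The contraction principle and the analytic implicit function theorem give all claims but the last. The same estimates show that the range $\nu\le\nu_0$ of the integrals contributes $O(\nu_0^\theta)$ to $\mathcal N_\kappa$, uniformly in $\kappa$. For $\nu\ge\nu_0$ the integrands converge uniformly as $\kappa\searrow0$. So $\mathcal N_\kappa\to\mathcal N_0$ uniformly on the ball, and the fixed points converge uniformly.
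\end{proof}

\begin{dfn}
For $\kappa\in[0,\mu/2]$ let $\cE_\kappa(t,\varphi):=\varphi-G_\mu*\cF_\kappa(t,\varphi)$.
\end{dfn}

By Lemma~\ref{lem:linear}~(C), the range of $G_\mu*\cF_\kappa$ is bounded in $C^{r+1}$. Thus $\cE_\kappa(t,\cdot)$ is a compact perturbation of the identity on $U_3$, and the Leray--Schauder degree~\cite{deimling} applies.

\begin{thm}\label{thm:degree}
Let $\mu$ be as in Lemma~\ref{lem:reduction}, with $\delta(T)$ decreased if necessary. Let $|t|<T$ and let $z$ be smooth and periodic with $\|z\|_{\bar\mu}\le R$. Then $\cF_0(t,\cdot)$ maps $\{\varphi\in U_3:\cE_0(t,\varphi)=z\}$ bijectively onto the set of periodic solutions with data $(\xi,t,z)$. The former set is contained in $\overline{U_1}$, and $\deg(\cE_0(t,\cdot),U_2,z)$ is odd. In particular, a periodic solution exists.
\end{thm}
\begin{proof}
If $\cE_0(t,\varphi)=z$ and $f=\cF_0(t,\varphi)$, then $\varphi_\eta=G_\eta*f+z$. So $f$ is a solution and $\varphi=G_\mu*f+z$. Conversely, \eqref{eq:data} holds with $\mu_0=\bar\mu\wedge R^{-4/\theta}$ and $q=\sigma/3$, for any choice of the origin. By Theorem~\ref{thm:apriori}, every solution satisfies $\|\varphi_\eta\|_\eta\le\eta^{-\gamma}$ and $|\zeta_\eta|_\eta\le\eta$ for $\eta\le\mu$. A periodic solution therefore equals $\cF_0(t,\varphi_\mu)$, where $\varphi_\mu\in\overline{U_1}$ and $\cE_0(t,\varphi_\mu)=z$.

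Consequently the degree is constant along $(st,sz)$, $s\in[0,1]$. At $t=0$ only the terms with $m=2i+1$ remain in $S$. So $\cE_0(0,\cdot)$ is an odd map, and its degree is odd by Borsuk's theorem.
\end{proof}

\begin{lem}\label{lem:volume}
Fix a realization for which the suprema in Lemma~\ref{lem:noise} are finite. Let $z\in C_c^\infty(\bR^d)$ and, for large $L$, let $z_L$ be its $2\pi L$-periodic extension. Every sequence $f_L$, $L\to\infty$, of solutions with data $(\xi_L,t,z_L)$ has a subsequence converging to a solution $f$ with data $(\xi_\infty,t,z)$. Along it, $G_\mu*f_L\to G_\mu*f$ in $C^r_{\rm loc}$ for every $\mu$.
\end{lem}
\begin{proof}
For every $q$, \eqref{eq:data} holds with $\mu_0$ independent of $L$. By~\eqref{eq:apriorif} a subsequence of $f_L$ converges in the sense of distributions. Lemma~\ref{lem:linear}~(C) controls the tails and the derivatives of $G_\mu*f_L$ uniformly, which gives convergence in $C^r_{\rm loc}$. On a bounded set, $S_\mu$ and $z_L$ do not depend on $L$ for large $L$. So the remainders $\zeta_\mu$ converge as well. The bounds~\eqref{eq:apriori} and~\eqref{eq:apriorif} pass to the limit and imply~\eqref{eq:class}.
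\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Existence follows from Theorem~\ref{thm:degree} and Lemma~\ref{lem:volume}. For either noise and any $q$, Lemma~\ref{lem:noise} shows that \eqref{eq:data} holds with $z=0$ and a random $\mu_0$ whose inverse has all moments. By Theorem~\ref{thm:apriori}, Lemma~\ref{lem:regularity} applies to every solution with $|t|\le T$, with $A(x)=C\mu_0^{-3/2}\jp{x}^{3q/2}$. It is standard that $\sup_{\mu,x}\mu^{1+p}\jp{x}^{-b}|\xi|_{\mu,x}$ has all moments for $p>\alpha$ and $b>0$. Since $q$ is arbitrarily small and $-\sigma\alpha=\sigma-d/2$, Lemma~\ref{lem:linear}~(D) gives the bound for $\varPhi=t^{-1}G*f$.
\end{proof}

\section{Probabilistic analysis of the set of solutions}\label{sec:prob}

A non-zero degree alone would give convergence only along subsequences. To obtain a limit we show that the solutions are isolated. In this section the period is $2\pi$. Fix an integer $k\ge2$, and let $I=[1/k,k]$, $T=k+1$ and $\Omega_k=\{\xi:\sup_xR(x)\le k\}$. Fix $\mu$ as in Theorem~\ref{thm:degree} with $R=k$. Write $\cE^\xi$ for the map $\cE_0$ associated with $\xi\in\Omega_k$. Its zeros in $I\times U_3$ form a compact set $Z^\xi$. We call a zero \emph{degenerate} if $\rD_\varphi\cE^\xi$ is not invertible there.

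\begin{thm}\label{thm:generic}
Fix $t_*\in I$. Almost every $\xi\in\Omega_k$ has the following properties. The full derivative $\rD\cE^\xi$ is surjective at every point of $Z^\xi$. Only finitely many points of $Z^\xi$ are degenerate, and none of these has $t=t_*$.
\end{thm}
\begin{proof}
Call $\xi\in\Omega_k$ bad if it lacks one of these properties. Let $E_n$ be the space of real trigonometric polynomials of degree at most $n$. We shall prove the following claim.

\emph{For every $\xi\in\Omega_k$ there are $n$ and a neighbourhood of $0$ in $E_n$ in which the set of $h$ such that $\xi+h$ is a bad element of $\Omega_k$ is Lebesgue null.}

The claim implies the theorem. Indeed, $\cE^\xi(t,\varphi)$ is Borel in $\xi$ and analytic in $(t,\varphi)$, and $\cX$ is separable. So the bad set is a Souslin set, and hence universally measurable. Suppose it contains a Borel set $\mathcal B$ of positive probability. The projection of $\xi$ on $E_n$ has a density and is independent of the other modes. By Fubini's theorem, almost every $\xi\in\mathcal B$ lies, for every $n$, in the support of Lebesgue measure restricted to $\mathcal B\cap(\xi+E_n)$. This contradicts the claim.

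{\it Step 1: shifts.} Let $\xi,\xi+h\in\Omega_k$, with $h$ smooth and small in $\cX$. For $\varphi\in U_2$ put $\tilde\varphi=\varphi+t(G-G_\mu)*h$. By Eq.~\eqref{eq:shift} and uniqueness in Lemma~\ref{lem:reduction}, $\cF_0^{\xi+h}(t,\varphi)-th=\cF^\xi_0(t,\tilde\varphi)$. Therefore, for $t>0$,
\[
 \cE^{\xi+h}(t,\varphi)=t\big(\cG(t,\tilde\varphi)-G*h\big),\qquad\cG(t,\varphi):=t^{-1}\cE^\xi(t,\varphi).
\]
So $Z^{\xi+h}$ is mapped into the level set $\{\cG=G*h\}$, and surjectivity and degeneracy are preserved. The map $\cG$ is proper on $I\times\overline{U_2}$. Hence for small $h$ the image of $Z^{\xi+h}$ lies in any prescribed neighbourhood of $Z^\xi$.

{\it Step 2: local coordinates.} Let $(t_0,\varphi_0)\in Z^\xi$. The operator $\rD_\varphi\cG(t_0,\varphi_0)$ is Fredholm of index zero, and $\bigcup_nE_n$ is dense in $\cX$. So the operator becomes invertible after adding a bounded linear map $B:\cX\to E_{n_0}$, for some $n_0$. Then $(t,y)=(t,\cG(t,\varphi)+B(\varphi-\varphi_0))$ are analytic coordinates near $(t_0,\varphi_0)$, ranging over a ball $\mathcal O\subset\bR\times\cX$ centred at $(t_0,0)$. In these coordinates $\cG=y-p(t,y)$, where $p$ takes values in $E_{n_0}$. The operator $\rD_\varphi\cG$ is non-invertible exactly where
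\[
 \mathcal J(t,y):=\det\big(1-\rD_yp(t,y)|_{E_{n_0}}\big)
\]
vanishes.

At $t=0$ the polynomials $S$ and $H$ have no terms of degree less than three, so $\rD_\varphi\cE^\xi(0,0)=1$. By the analytic Fredholm theorem, $\rD_\varphi\cE^\xi$ is invertible on the segment from $(0,0)$ to $(t_0,\varphi_0)$ except at finitely many points. Hence $\mathcal J\not\equiv0$ on $\mathcal O$. By density, $\mathcal J\not\equiv0$ on $\mathcal O_n:=\mathcal O\cap(\bR\times E_n)$ for all large $n\ge n_0$.

{\it Step 3: Sard's theorem.} For such $n$ we have $\cG^{-1}(E_n)\cap\mathcal O=\mathcal O_n$. Let $g:\mathcal O_n\to E_n$ be the restriction of $\cG$. By analyticity, the zero set of $\mathcal J$ in $\mathcal O_n$ is covered by the countably many hypersurfaces $\{\partial^a\mathcal J=0,\ \nabla\partial^a\mathcal J\ne0\}$. They have the same dimension as $E_n$. Almost every $e\in E_n$ is a regular value of $g$, of $g(t_*,\cdot)$, and of the restrictions of $g$ to all these hypersurfaces.

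Take such an $e$. At each point of $g^{-1}(e)$ the range of $\rD\cG$ contains $E_n$. Since $\rD_y\cG-1$ takes values in $E_n$, this range is all of $\cX$. The set $g^{-1}(e)$ is a closed one-dimensional analytic submanifold of $\mathcal O_n$. On it $\mathcal J$ has at most countably many zeros, none with $t=t_*$. By analyticity these zeros do not accumulate in $\mathcal O_n$.

Now cover $Z^\xi$ by finitely many charts and choose $n$ suitable for all of them. Since $G*$ is a linear automorphism of $E_n$ and $Z^{\xi+h}$ is compact, the claim follows from Step~1.
\end{proof}

\begin{lem}\label{lem:limits}
Let $\xi$ be periodic and admissible and let $\lambda=-t^2$, $t>0$. Suppose that periodic solutions $\varPhi_\kappa$ of Eq.~\eqref{eq:mild} converge in $\sC^{-\sigma(\alpha+\theta)}$ along a sequence $\kappa\to0$. Then the limit is a renormalized solution.
\end{lem}
\begin{proof}
Put $f=tF_\kappa[\varPhi_\kappa]$, $\varphi_\eta=G_{\kappa,\eta}*f$ and $\zeta_\eta=f-S_{\kappa,\eta}[\varphi_\eta]$. For $\eta\le\kappa/2$ we have $\varphi_\eta=t\varPhi_\kappa$ and $\zeta_\eta=0$. Let $\nu$ be small and suppose that $\|\varphi_\eta\|_\eta\le\eta^{-\gamma}$ for $\eta\le\nu$. Then~\eqref{eq:gronwall} and Lemma~\ref{lem:S} give
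\begin{equation}\label{eq:limits}
 |\zeta_\eta|_\eta\le\eta,\qquad|f|_\eta\lesssim\eta^{-3\gamma}\qquad\text{for }\eta\le\nu.
\end{equation}
By Taylor's theorem, equivalence of norms on polynomials and Lemma~\ref{lem:linear}~(B), (C),
\[
 \|\varphi_\nu\|_\nu\lesssim|\varphi_\nu|_\nu+[\nu]^{r+1}\|\nabla^{r+1}\varphi_\nu\|_{L^\infty}\lesssim|t\varPhi_\kappa|_\nu+\nu|f|_\nu\lesssim\nu^{-\gamma+\theta},
\]
uniformly along the sequence. The function $\nu^\gamma\|\varphi_\nu\|_\nu$ is continuous and tends to $0$ as $\nu\searrow0$. It therefore stays below $1$ up to a scale $\nu$ independent of $\kappa$. Along a subsequence $f$ converges, and the bounds~\eqref{eq:limits} pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Almost every $\xi$ belongs to $\Omega_k$ and has the properties of Theorem~\ref{thm:generic} for all large $k$. Fix such a $\xi$. Given $t>0$, take the least such $k$ with $t\in I$. Let $\Lambda$ be the set of numbers $-t^2$ for which $\cE_0(t,\cdot)$ has a degenerate zero. It has no accumulation point in $(-\infty,0)$, and it contains a given $\lambda$ with probability zero.

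Near each point of $Z^\xi$ the zero set of $\cE_0$ is an analytic arc. The coordinate $t$ is not constant on this arc, since otherwise all its points would be degenerate. Hence for \emph{every} $t$ the zeros of $\cE_0(t,\cdot)$ are isolated, and so finite in number. Together with Theorem~\ref{thm:degree} and Lemma~\ref{lem:limits} this proves Part~(B).

The sum of the indices of these zeros is odd, so at least one index is non-zero. If $-t^2\notin\Lambda$, all indices equal $\pm1$ and the number of zeros is odd. It remains to show that a zero $\varphi$ of non-zero index yields a limit as in Part~(A).

Since $\cE_\kappa\to\cE_0$ uniformly, every small ball around $\varphi$ contains a zero of $\cE_\kappa(t,\cdot)$ for all small $\kappa$. We can thus choose zeros $\varphi^\kappa\to\varphi$. Then $f_\kappa:=\cF_\kappa(t,\varphi^\kappa)$ converges to $f:=\cF_0(t,\varphi)$. Put $\varPhi_\kappa:=t^{-1}G_\kappa*f_\kappa$, which is smooth. For $\eta\le\kappa/2$ the remainder $\zeta_\eta=f_\kappa-tF_\kappa[\varPhi_\kappa]$ does not depend on $\eta$. As it tends to zero with $\eta$, it vanishes, and $\varPhi_\kappa$ solves Eq.~\eqref{eq:mild}. By Lemmas~\ref{lem:regularity} and~\ref{lem:linear}~(D), the family $\varPhi_\kappa$ is bounded in $\sC^\beta$ for every $\beta<\sigma-d/2$. It converges to $t^{-1}G*f$ as a distribution. By compactness of the embeddings between periodic Besov spaces, it converges in each of these spaces.
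\end{proof}

\section{Non-uniqueness}\label{sec:many}

We shall modify the noise, without changing the null sets of its law, so that near prescribed points every solution is close to a solution of the following bistable equation.

\begin{lem}\label{lem:model}
There are $V\in C^\infty(\bR^d)$, $\psi\in C_c^\infty(\bR^d)$ and $\tau_0,s_0>0$ with the following properties. We have $|V|\le1/2$, and $V$ equals a constant $V_\infty>0$ outside a compact set. Every bounded solution of
\begin{equation}\label{eq:model}
 \Lap v+Vv+v^3=s\psi
\end{equation}
satisfies $\jp{v,\psi}\ne\tau_0$ if $s\ge0$, and $\jp{v,\psi}>\tau_0$ if $s=s_0$.
\end{lem}
\begin{proof}
Take a non-zero $\phi\in C_c^\infty$ with $\phi\ge0$. Since $\sigma<d$, the compact operators $\phi\,(m+\Lap)^{-1}\phi$ converge in norm, as $m\searrow0$, to the operator with kernel $c\,\phi(x)|x-y|^{\sigma-d}\phi(y)$, $c>0$. The largest eigenvalue of the latter is simple by the Perron--Frobenius theorem. So for a small $m>0$ we can choose $c'>0$ such that $1/c'$ lies strictly between the two largest eigenvalues. Put $V=m-c'\phi^2$ and $\fL=\Lap+V$. By the Birman--Schwinger principle, $\fL$ has one simple negative eigenvalue, and the rest of its spectrum is positive and separated from zero. A dilation ensures $|V|\le1/2$.

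Choose $\psi\in C_c^\infty$ close in $L^2$ to the eigenfunction. Then $\fL\ge0$ on $\psi^\perp$, and $e:=-\fL^{-1}\psi$ satisfies $\jp{e,\psi}>0$. We rescale $\psi$ so that $\jp{e,\psi}=1$. The function $e$ belongs to all $H^k$, and hence to $L^4$.

A bounded solution $v$ belongs to $C_b^\infty$. Test Eq.~\eqref{eq:model} with $W(\cdot/K)v$. By Lemma~\ref{lem:garding} and scaling, $\int W(x/K)(V-CK^{-\sigma})v^2\,\rd x$ is bounded above uniformly in $K$. Hence $v\in L^2$, and then $v\in H^\sigma$. Let $\tau=\jp{v,\psi}$ and $u=v-\tau e\in\psi^\perp$, so that $\fL u+v^3=(s+\tau)\psi$. Pairing with $e$ gives $\int v^3e=s+\tau$, and pairing with $u$ gives $\int v^3u\le0$. Thus
\[
 \|v\|_{L^4}^4\le\tau(s+\tau)\le|\tau|\,\|v\|_{L^4}^3\|e\|_{L^4},\qquad|\tau|\le\|v\|_{L^4}\|\psi\|_{L^{4/3}} .
\]
It follows that $s=k\tau^3-\tau$ for some $k\in[\|\psi\|_{L^{4/3}}^{-4},\|e\|_{L^4}^4]$. (If $\tau=0$, then $v=0$ and $s=0$.) Choose $\tau_0<\|e\|_{L^4}^{-2}$, and $s_0$ larger than all values of $k\tau^3-\tau$ with $\tau\le\tau_0$ and $k$ in this interval.
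\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\lambda=-t^2$, $t>0$, and let $\xi$ be either of the two noises. Fix distinct points $x_1,\dots,x_J\in(-1,1)^d$. We show that with positive probability there are at least $2^J$ solutions, periodic ones in the periodic case. This suffices. Indeed, the event in question is a Souslin set, so it is universally measurable. On $\bR^d$ it is translation invariant, and the white noise is ergodic.

Let $n$ be a large integer and let $\varepsilon>0$ be small in terms of $d,\sigma,r$. Define $\mu,\mu_0$ by $[\mu]=n^{-1+\varepsilon}$ and $[\mu_0]=n^{-1+2\varepsilon}$, and put $B:=B(0,2n^{20})$. The symbol $o(\cdot)$ refers to $n\to\infty$.

{\it Step 1: the shift.} Let $\Pi$ be the Fourier projection on $\{|p|\le n\}$. In the periodic case put $\omega=1$. On $\bR^d$ let $\omega$ be a smooth cutoff at scale $n^{20}$, equal to $1$ on $B$. The operator $A:=\fQ\,\omega\,\Pi\,\fQ^{-1}$ is Hilbert--Schmidt. So we can choose $\varrho\in(1-n^{-d},1)$ such that $1-\varrho A$ is invertible. Define the stationary Gaussian fields
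\[
 X_\kappa:=G_\kappa*\xi-\varrho\,\Pi G*\xi,\qquad X:=X_0 .
\]
By the last statement of Theorem~\ref{thm:duch}, $c^{[1]}_\kappa+3\bE(G_\kappa*\xi)^2$ has a finite limit $c_0$ as $\kappa\searrow0$. Here we use that each of the variances involved differs from $\|G_\kappa\|_{L^2}^2$ by a convergent term. Put
\begin{equation}\label{eq:M}
 M^2:=-t^2\lim_{\kappa\searrow0}\big(c^{[1]}_\kappa+3\bE X_\kappa^2\big)=t^2\big(3(2\varrho-\varrho^2)\,\bE(\Pi G*\xi)^2-c_0\big),\qquad\ell:=M^{-2/\sigma}.
\end{equation}
Then $M^2\asymp n^{2\alpha\sigma}$ if $\alpha>0$, and $M^2\asymp\log n$ if $\alpha=0$. In particular $M\to\infty$, $\mu^{-\alpha}\lesssim M$ and $[\mu_0]=o(\ell)$. For signs $\varsigma_1,\dots,\varsigma_J\in\{\pm1\}$ let
\[
 V_n:=V_\infty+\sum_j(V-V_\infty)\Big(\frac{\cdot-x_j}\ell\Big),\qquad\psi_n:=\sum_j\varsigma_j\,\psi\Big(\frac{\cdot-x_j}\ell\Big),
\]
extended periodically in the periodic case. With $x^1$ the first coordinate of $x$, put
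\[
 z_0:=M\sqrt{\tfrac23(1+V_n)}\,\cos(nx^1),\qquad z:=\omega\,(z_0-t\varrho\,\Pi G*\xi),\qquad h:=t^{-1}\fQ z .
\]
The field $\xi+h$ is the sum of $(1-\varrho A)\xi$ and a deterministic $L^2$ function. By the Feldman--H\'ajek and Cameron--Martin theorems~\cite{bogachev}, its law is equivalent to that of $\xi$. By Remark~\ref{rem:shift} it is therefore enough to prove that almost surely, for all large $n$, there are $2^J$ solutions with data $(\xi,t,z)$.

{\it Step 2: Gaussian estimates.} The spectral density of $X$ is $O((n+|p|)^{-2\sigma})$. Let $k\in\{1,2,3\}$. By Young's inequality and $3\sigma>d$, the Wick power ${:}X^k{:}$ has spectral density $O(n^{(k-1)d-2k\sigma})=O(M^{2k}n^{-d})$. It is the $L^2(\bP)$ limit of ${:}X_\kappa^k{:}$, because $|\hat G_\kappa(p)|\lesssim\jp{p}^{-\sigma}$ uniformly in $\kappa$. Expand the test functions in Fourier series on a cube of side comparable to $[\mu]$. Since $r>d/2$, hypercontractivity gives
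\[
 \big\|\,|z_0^j\,{:}X^k{:}|_{\mu,B(x,[\mu])}\big\|_{L^p(\bP)}\lesssim M^{j+k}(n[\mu])^{-d/2}=M^{j+k}n^{-\varepsilon d/2}
\]
for $j\le2$ and every $p<\infty$. The functions $z_0$, $3z_0^2-M^2(1+V_n)$ and $z_0^3$ oscillate at frequency at least $n$. One integration by parts shows that their seminorms $|\cdot|_\mu$ are $O(M^kn^{-\varepsilon})$ with $k=1,2,3$, respectively. Put $Z_k:=\sum_j\binom kj z_0^{k-j}t^j\,{:}X^j{:}$. The ball $B$ is covered by polynomially many balls of radius $[\mu]$. So by the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:wick}
 |Z_1|_{\mu,B}=o(M),\qquad|3Z_2-M^2(1+V_n)|_{\mu,B}=o(M^2),\qquad|Z_3|_{\mu,B}=o(M^3).
\end{equation}
The variance of $\partial^a\Pi G*\xi$ is $O(n^{2|a|}M^2)$. In the same way, almost surely
\begin{equation}\label{eq:z}
 \|z\|_{\mu_0}+M\lesssim n^{\alpha\sigma+\varepsilon}(n[\mu_0])^r=o(\mu_0^{-\alpha-\theta/2}),
\end{equation}
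provided $\varepsilon$ is small. We fix a realization with these properties and that of Lemma~\ref{lem:noise}.

{\it Step 3: the equation at scale $\mu$.} In the periodic case let $L=1$ and $\xi_L=\xi$. On $\bR^d$ let $L\ge L_n$, where $L_n$ is so large that the support of $\omega$ lies well inside the period cell and $\|G_\mu*(\xi_L-\xi)\|_{\mu,B}\le1$. This is possible by Lemma~\ref{lem:linear}~(C). We extend $z$ and $\psi_n$ with period $2\pi L$. For $s\in[0,s_0]$ let $f$ be any periodic solution with data
\begin{equation}\label{eq:homotopy}
 (\xi_L,\ t,\ z+sM^3G*\psi_n),
\end{equation}
and put
\[
 g:=f-t\xi_L+sM^3\psi_n,\qquad w:=G_\mu*g .
\]
All bounds below are uniform in $L,s,f$. We have $\|M^3G*\psi_n\|_{\mu_0}\lesssim M^3\ell^\sigma=M$. So for large $n$, \eqref{eq:data} holds with $q=\varepsilon\sigma/21$, and \eqref{eq:apriori} holds at the scale $\mu$ throughout $B$. By Lemma~\ref{lem:linear}~(D), $\|G_\mu*\xi_L\|_{\mu,B}\lesssim\mu^{-\alpha-\theta/2}$. Moreover,
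\[
 \varphi_\mu=w+tG_\mu*\xi_L+z+sM^3(G-G_\mu)*\psi_n=\tilde w+tG_\mu*\xi+z,\qquad\|\tilde w-w\|_{\mu,B}=o(M),
\]
where the second equality defines $\tilde w$. In particular $\|w\|_{\mu,B}\lesssim\mu^{-\gamma}$.

We now expand $f=S_\mu[\varphi_\mu]+\zeta_\mu$ near a point $x$ with $|x|\le n^{20}$. The term with $i=0$ is $t\xi_L$. For small $\kappa$ we have $\varphi_\mu+tY_{\kappa,\mu}=\tilde w+z_0+tX_\kappa$ there. By~\eqref{eq:first} and~\eqref{eq:M}, the terms with $i=1$ sum to
\[
 -\tilde w^3-3Z_1\tilde w^2-3Z_2\tilde w-Z_3+M^2(\tilde w+Z_1).
\]
Let $m:=\|w\|_{\mu,B(x,1)}\lesssim\mu^{-\gamma}$. By~\eqref{eq:R}, the terms with $i\ge2$ are bounded by a multiple of
\[
 \mu^{1-\theta/2}(\mu^{-\alpha-\theta/2}+m)^5\lesssim\mu^{-3\alpha+2\theta}+\mu^{\theta/2}m^3 .
\]
Together with~\eqref{eq:wick} and $|\zeta_\mu|_{\mu,x}\le\mu$, this yields
\begin{equation}\label{eq:effective}
 |g+w^3+M^2V_nw-sM^3\psi_n|_{\mu,x}\le o(1)\big(M+\|w\|_{\mu,B(x,1)}\big)^3,\qquad|x|\le n^{20}.
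\end{equation}
For all $x$, the bound~\eqref{eq:apriorif} and Lemma~\ref{lem:linear}~(C) give $|g|_{\mu,x}+\|w\|_{\mu,x}\lesssim n^{3\sigma/2}\jp{x}^{\sigma/12}$. Hence for large $n$
\begin{equation}\label{eq:tail}
 |g|_{\mu,x}+\|w\|_{\mu,x}\le\jp{x}^{\sigma/6},\qquad|x|\ge n^{19}.
\end{equation}

{\it Step 4: blow-up.} Consider any sequence of triples $(L,s,f)$ as above with $n\to\infty$. Let
\[
 A_n:=\max_x\jp{x}^{-\sigma/6}(M+\|w\|_{\mu,x}),
\]
and let the maximum be attained at $y_n$. By~\eqref{eq:effective} and~\eqref{eq:tail}, $|g|_{\mu,x}\lesssim A_n^3\jp{x}^{\sigma/2}$ for all $x$. By Lemma~\ref{lem:linear}~(B), $|G*g|_{\mu,x}\lesssim A_n\jp{x}^{\sigma/6}+\mu A_n^3\jp{x}^{\sigma/2}$.

Suppose that $A_n/M\to\infty$ along a subsequence. Then $|y_n|\le n^{19}$ by~\eqref{eq:tail}, so $M':=A_n\jp{y_n}^{\sigma/6}\lesssim\mu^{-\gamma}$. Since $\jp{x}\le\jp{y_n}\jp{x-y_n}$, Lemma~\ref{lem:zoom} applies at the points $y_n$ with amplitude $M'$. By~\eqref{eq:effective} the limit solves $\Lap v+v^3=0$, and $|v(0)|=1$. This contradicts Theorem~\ref{thm:liouville}.

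Thus $A_n\lesssim M$, and Lemma~\ref{lem:zoom} applies at each $x_j$ with amplitude $M$. We may assume that $s$ converges. By~\eqref{eq:effective}, $\varsigma_j$ times the limit is a bounded solution of Eq.~\eqref{eq:model}. Define
\[
 \tau_j(s,f):=\frac{\varsigma_j}M\int w(x_j+\ell x)\,\psi(x)\,\rd x .
\]
As the sequence was arbitrary, Lemma~\ref{lem:model} implies the following for all large $n$ and all $L,s,f,j$. We have $\tau_j(s,f)\ne\tau_0$, and $\tau_j(s,f)>\tau_0$ if $s=s_0$.

{\it Step 5: continuation.} Fix such $n$ and $L$. Apply Theorem~\ref{thm:degree} to the data~\eqref{eq:homotopy}, with a large $R$ and a correspondingly small scale. The degree is non-zero. By the Leray--Schauder continuation theorem there is a connected set of pairs $(s,f)$ meeting both $s=0$ and $s=s_0$. On this set the continuous functions $\tau_j-\tau_0$ do not vanish, so they are positive. We obtain a solution with $s=0$ and $\tau_j>\tau_0$ for all $j$. On $\bR^d$ we let $L\to\infty$ using Lemma~\ref{lem:volume}, which preserves the inequalities $\tau_j\ge\tau_0$. At $s=0$ neither the data nor the map $f\mapsto w$ depends on the signs $\varsigma_j$. So the $2^J$ choices of signs give $2^J$ distinct solutions with data $(\xi,t,z)$.
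\end{proof}

\end{document}
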